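\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\nm}[1]{\lVert #1 \rVert}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Tc}{\mathcal{T}_{\mu,k}^{\nu}}
\newcommand{\li}[1]{\overline{#1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\D}{\mathbb{D}}

\title{A short proof of the limit formula for $SU(1,1)$-equivariant quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every irreducible summand in the tensor product of two holomorphic discrete
series of $SU(1,1)$ determines an equivariant quantum channel. Van Haastrecht
showed that, when the weight of one factor grows, the normalized trace of a
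function of the output tends to the integral of that function of a generalized
Husimi function. We give a short proof. The coherent states are approximate
eigenvectors of the output, and the formula follows from this by dominated
convergence. The argument needs neither Fourier analysis on the disk nor
asymptotics of Toeplitz operators.
\end{abstract}

\section{Introduction}

Equivariant quantum channels are the main tool in Lieb and Solovej's proof
\cite{liebsolBloch} of the $SU(2)$ version of Wehrl's entropy conjecture
\cite{wehrl,lieb}. They are linked to the conjecture by a limit formula: as the
output representation grows, traces of functions of the output become integrals
of functions of the Husimi function of the input. The channels in
\cite{liebsolBloch} come from the leading summand of a tensor product, and their
noncompact analogues were considered in \cite{liebsolSU11,zhangCon}. Limit
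formulas for all summands were found for $SU(2)$ by van Haastrecht \cite{haasSU2}
and by Aschieri, Ruba and Solovej \cite{soletal}, and then for $SU(1,1)$ by van
Haastrecht \cite{haas}. The purpose of this paper is to give a simple proof of
the last result.

For integers $\mu,\nu\geq 2$ the holomorphic discrete series $\Hc_\mu$ and
$\Hc_\nu$ satisfy
\begin{equation}
\label{decomp}
\Hc_\mu\otimes\Hc_\nu\cong\bigoplus_{k=0}^\infty\Hc_{\mu+\nu+2k}
\end{equation}
by \cite{repk}. If $P_k$ denotes the intertwining coisometry onto
$\Hc_{\mu+\nu+2k}$, the channels in question are
$$\Tc(A)=P_k(A\otimes I_\nu)P_k^*,\qquad A\in B(\Hc_\mu).$$
Throughout, $\mu$ and $k$ are fixed and $\nu\to\infty$. We write $d\iota$ for the
invariant measure on the unit disk $\D$. The generalized Husimi function
$H_\mu^k$, the Toeplitz map $R_\mu^*$ and the combination $E_{\mu,k}$ of Berezin
transforms are recalled in Definitions \ref{husdef} and \ref{berdef}.

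\begin{theorem}
\label{main}
Suppose that $\psi\in C([0,1])$ satisfies $|\psi(t)|\leq Ct$ for some constant
$C$. For every positive $A\in B(\Hc_\mu)$ with $\Tr(A)=1$, the operator
$\psi(\Tc(A))$ is trace-class and
$$\lim_{\nu\to\infty}\frac1\nu\Tr\bigl(\psi(\Tc(A))\bigr)
=\int_\D\psi\bigl(H_\mu^k(A)(x)\bigr)\,d\iota(x).$$
For every $f\in L^1(\D,d\iota)$ with $R_\mu^*(f)\geq0$ and $\Tr(R_\mu^*(f))=1$,
$$\lim_{\nu\to\infty}\frac1\nu\Tr\bigl(\psi(\Tc(R_\mu^*(f)))\bigr)
=\int_\D\psi\bigl(E_{\mu,k}(f)(x)\bigr)\,d\iota(x).$$
\end{theorem}

This contains \cite[Theorem 1.1]{haas}, where $\psi\in C^1([0,1])$ and
$\psi(0)=0$, since one can then take $C=\max|\psi'|$.

The proof in \cite{haas} is the only earlier one that we know. It starts with
Toeplitz inputs, writes the output as a Toeplitz operator by inverting a Berezin
transform, and controls the inverse with the Plancherel and Paley--Wiener
theorems. It then computes the asymptotics of even moments of Toeplitz
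operators, and extends the result in turn to general inputs, to odd moments and
to general $\psi$.

Our strategy is to apply the output to a single vector. Let $(e_j)$ be the basis
of normalized monomials in $\Hc_\mu$. For large $\nu$, the lowest weight vector
of the $j$th summand in (\ref{decomp}) is close to $e_j\otimes1$. Different
summands are orthogonal, so $P_k$ almost annihilates $e_j\otimes 1$ unless $j=k$.
It follows that
$$\Tc(A)1\approx\langle Ae_k,e_k\rangle\,1 .$$
By equivariance every coherent state is then an approximate eigenvector, and the
approximate eigenvalue is the corresponding value of $H_\mu^k(A)$. The trace of
$\psi(\Tc(A))$ is an integral over coherent states, and we pass to the limit
under the integral sign.

Several ingredients are known. The $SU(2)$ form of our Lemma \ref{lowest}, with
error bounds, is the Clebsch--Gordan estimate in \cite[Section 2]{soletal}. That
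paper approximates the output by a Toeplitz operator and treats the traces of the
latter with the Berezin--Lieb inequalities; see \cite{camit} for a Berezin--Lieb
treatment of Toeplitz operators on Bergman spaces. Computing traces from
covariant symbols goes back to Berezin \cite{berezin}, and coherent states are a
standard choice of approximate eigenvectors for Toeplitz operators, as in
\cite{chpo}. Lemmas \ref{trace}, \ref{EisH} and \ref{dominate} have counterparts
in \cite{haas} and are proved again here. The step that we have not seen
elsewhere is Proposition \ref{eigen}, which obtains approximate eigenvectors of
the output directly from the orthogonality of the summands and so makes a
Toeplitz representation unnecessary. Apart from the basic description of
$\Hc_\nu$, the only results that we quote are (\ref{decomp}) and the Schur
orthogonality relations.

In Section \ref{defpre} we fix notation and find the lowest weight vectors in
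(\ref{decomp}). Section \ref{hussec} contains two identities for Husimi
functions. In Section \ref{chansec} we apply the output of the channel to a
coherent state, and in Section \ref{tracesec} we deduce Theorem \ref{main}.

\section{Definitions and preliminaries}
\label{defpre}

The group $G=SU(1,1)$ consists of the matrices
$g=\begin{pmatrix}a&b\\ \li b&\li a\end{pmatrix}$ with $|a|^2-|b|^2=1$. It acts
transitively on $\D$ by $g\cdot z=(az+b)/(\li bz+\li a)$, and the stabilizer of
$0$ is the diagonal subgroup $U(1)$. The action preserves
$$d\iota(z)=\frac{dz}{\pi(1-|z|^2)^2},$$
where $dz$ is area measure. We scale the Haar measure so that
$\int_GF(g\cdot0)\,dg=\int_\D F\,d\iota$. Inner products are linear in the first
variable, and $(\nu)_j=\nu(\nu+1)\cdots(\nu+j-1)$.

\begin{definition}
For an integer $\nu\geq2$, let $\Hc_\nu$ be the Hilbert space of holomorphic
functions $u$ on $\D$ with
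$$\nm{u}^2=(\nu-1)\int_\D|u(z)|^2(1-|z|^2)^\nu\,d\iota(z)<\infty,$$
equipped with the action $(g\cdot u)(z)=(a-\li bz)^{-\nu}u(g^{-1}\cdot z)$.
\end{definition}

This is an irreducible unitary representation \cite[Chapter II]{knapp}. (The
formula for the action in \cite{haas} differs by the automorphism
$g\mapsto\li g$, which does not change the channels.) The functions
$$e_j^\nu(z)=\sqrt{\frac{(\nu)_j}{j!}}\,z^j,\qquad j\geq0,$$
form an orthonormal basis, and the diagonal element with $a=e^{i\theta}$
multiplies $e_j^\nu$ by $e^{-i(\nu+2j)\theta}$. We abbreviate $e_j^\mu$ to $e_j$.
The symbol $1$ also denotes the constant function $e_0^\nu$, in whichever space
the context requires.

The \emph{coherent states} are the normalized reproducing kernels
$\kappa_x(z)=(1-|x|^2)^{\nu/2}(1-z\li x)^{-\nu}$, $x\in\D$. They satisfy
\begin{equation}
\label{reproduce}
|\langle u,\kappa_x\rangle|^2=(1-|x|^2)^\nu|u(x)|^2 .
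\end{equation}
By the formula for the action, $g\cdot1$ equals $\kappa_{g\cdot0}$ up to a phase.
Hence $g\cdot\kappa_x$ equals $\kappa_{g\cdot x}$ up to a phase.

The Schur orthogonality relations \cite[Proposition 9.6]{knapp} state that if an
irreducible unitary representation of $G$ has a nonzero square integrable
$U(1)$-finite matrix coefficient, then
$\int_G|\langle u,g\cdot v\rangle|^2dg=c\nm{u}^2\nm{v}^2$ for all $u,v$, with a
constant $c>0$. For $v=1$, Equation (\ref{reproduce}) and the definition of the
norm show that the integral is $\nm{u}^2/(\nu-1)$. Therefore
\begin{equation}
\label{schur}
(\nu-1)\int_G|\langle u,g\cdot v\rangle|^2\,dg=\nm{u}^2\nm{v}^2,
\qquad u,v\in\Hc_\nu .
\end{equation}

We regard $\Hc_\mu\otimes\Hc_\nu$ as a space of holomorphic functions of
$(z,w)\in\D^2$. By (\ref{decomp}) there are intertwining isometries
$P_j^*\colon\Hc_{\mu+\nu+2j}\to\Hc_\mu\otimes\Hc_\nu$ with mutually orthogonal
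ranges, so
\begin{equation}
\label{orth}
P_kP_k^*=I,\qquad P_kP_j^*=0\quad(j\neq k).
\end{equation}
Each $P_j$ is unique up to a phase, which has no effect on the channel.

\begin{lemma}
\label{lowest}
With a suitable choice of phase, $P_j^*1=(z-w)^j/\nm{(z-w)^j}$. Moreover, for
every fixed $j\geq0$,
$$\lim_{\nu\to\infty}\nm{P_j^*1-e_j\otimes1}=0 .$$
\end{lemma}

\begin{proof}
The first statement is classical. The unit vector $P_j^*1$ transforms under
$U(1)$ by $e^{-i(\mu+\nu+2j)\theta}$, so it is a homogeneous polynomial of degree
$j$. The lowering operator of the complexified Lie algebra acts as $\partial_z$
on each discrete series and as $\partial_z+\partial_w$ on the tensor product. It
annihilates $1$, and hence $P_j^*1$. Thus $P_j^*1$ is a multiple of $(z-w)^j$.

The difference $(z-w)^j-z^j$ is a fixed linear combination of the monomials
$z^iw^{j-i}$ with $i<j$, and for these
$$\nm{z^iw^{j-i}}^2=\frac{i!}{(\mu)_i}\,\frac{(j-i)!}{(\nu)_{j-i}}
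\longrightarrow0 .$$
Since $\nm{z^j}$ is positive and independent of $\nu$, the distance between the
normalizations of $(z-w)^j$ and $z^j$ tends to zero as well.
\end{proof}

\section{Husimi functions and the Berezin transform}
\label{hussec}

\begin{definition}
\label{husdef}
For $j\geq0$, the $j$th generalized Husimi function of $A\in B(\Hc_\nu)$ is the
continuous function on $\D$ given by
$$H_\nu^j(A)(g\cdot0)=\langle A(g\cdot e_j^\nu),g\cdot e_j^\nu\rangle
=\langle g^{-1}Ag\,e_j^\nu,e_j^\nu\rangle .$$
\end{definition}

The right side depends only on $g\cdot0$, because $U(1)$ acts on $e_j^\nu$ by
phases. The function $H_\nu^0(A)(x)=\langle A\kappa_x,\kappa_x\rangle$ is the
covariant symbol of $A$.

\begin{lemma}
\label{trace}
If $A\in B(\Hc_\nu)$ is positive or trace-class, then for every $j\geq0$
$$\Tr(A)=(\nu-1)\int_\D H_\nu^j(A)\,d\iota .$$
In the positive case both sides are allowed to be infinite.
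\end{lemma}

\begin{proof}
For $A\geq0$, Parseval's identity gives
$H_\nu^j(A)(g\cdot0)=\sum_i|\langle A^{1/2}e_i^\nu,g\cdot e_j^\nu\rangle|^2$.
Integrating term by term with (\ref{schur}), we find that the right side of the
claimed formula is $\sum_i\nm{A^{1/2}e_i^\nu}^2=\Tr(A)$. The trace-class case
follows by linearity.
\end{proof}

The rest of this section is needed only for the second formula of Theorem
\ref{main}.

\begin{definition}
\label{berdef}
For $f\in L^1(\D,d\iota)$, the Toeplitz operator $R_\mu^*(f)$ on $\Hc_\mu$ and
the Berezin transform $B_\nu(f)$ are
\begin{align*}
R_\mu^*(f)u&=\int_\D f(y)\langle u,\kappa_y\rangle\kappa_y\,d\iota(y),\\
B_\nu(f)(x)&=\int_\D f(y)
\left(\frac{(1-|x|^2)(1-|y|^2)}{|1-x\li y|^2}\right)^{\nu}d\iota(y).
\end{align*}
We also put
$E_{\mu,k}(f)=\frac{(\mu)_k}{k!}\sum_{j=0}^k(-1)^j\binom kjB_{\mu+j}(f)$.
\end{definition}

\begin{lemma}
\label{EisH}
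For $f\in L^1(\D,d\iota)$ we have $H_\mu^k(R_\mu^*(f))=E_{\mu,k}(f)$.
\end{lemma}

\begin{proof}
Let $x=g\cdot0$ and
$s=1-|g^{-1}\cdot y|^2=(1-|x|^2)(1-|y|^2)/|1-x\li y|^2$. By (\ref{reproduce}),
$$|\langle g\cdot e_k,\kappa_y\rangle|^2
=|\langle e_k,\kappa_{g^{-1}\cdot y}\rangle|^2
=\frac{(\mu)_k}{k!}s^\mu(1-s)^k
=\frac{(\mu)_k}{k!}\sum_{j=0}^k(-1)^j\binom kjs^{\mu+j}.$$
Now integrate against $f(y)\,d\iota(y)$.
\end{proof}

\section{Quantum channels}
\label{chansec}

From now on $N=\mu+\nu+2k$, so that $\Tc(A)=P_k(A\otimes I_\nu)P_k^*$ acts on
$\Hc_N$. If $0\leq A\leq I$, then $0\leq\Tc(A)\leq I$. Since $P_k$ is an
intertwiner,
\begin{equation}
\label{equiv}
g^{-1}\Tc(A)g=\Tc(g^{-1}Ag),\qquad g\in G .
\end{equation}
We begin with a bound on the covariant symbol of the output that does not depend
on $\nu$.

\begin{lemma}
\label{dominate}
For positive $A\in B(\Hc_\mu)$ we have
$H_N^0(\Tc(A))\leq\sum_{j=0}^kH_\mu^j(A)$ on $\D$.
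\end{lemma}

\begin{proof}
By Lemma \ref{lowest}, $P_k^*1=\sum_{j=0}^kc_j\,e_j\otimes e_{k-j}^\nu$ with
$\sum_j|c_j|^2=1$. The vectors $e_{k-j}^\nu$ are orthonormal, so
$$\langle\Tc(A)1,1\rangle=\langle(A\otimes I_\nu)P_k^*1,P_k^*1\rangle
=\sum_{j=0}^k|c_j|^2\langle Ae_j,e_j\rangle
\leq\sum_{j=0}^k\langle Ae_j,e_j\rangle .$$
This is the inequality at $0$. For the point $g\cdot0$, replace $A$ by
$g^{-1}Ag$ and use (\ref{equiv}).
\end{proof}

The next proposition is the main step.

\begin{proposition}
\label{eigen}
For every $A\in B(\Hc_\mu)$,
$$\lim_{\nu\to\infty}\nm{\Tc(A)1-\langle Ae_k,e_k\rangle1}=0 .$$
\end{proposition}

\begin{proof}
Consider the linear maps
$$L_\nu\colon\Hc_\mu\to\Hc_N,\qquad
L_\nu u=P_k(u\otimes1)-\langle u,e_k\rangle1 .$$
By (\ref{orth}) we have $L_\nu e_j=P_k(e_j\otimes1-P_j^*1)$, so Lemma
\ref{lowest} gives $\nm{L_\nu e_j}\to0$ for each $j$. Since $\nm{L_\nu}\leq2$ and
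the $e_j$ span a dense subspace, $\nm{L_\nu u}\to0$ for every $u\in\Hc_\mu$. Now
$$\Tc(A)1-\langle Ae_k,e_k\rangle1
=P_k(A\otimes I_\nu)(P_k^*1-e_k\otimes1)+L_\nu(Ae_k).$$
The first term has norm at most $\nm{A}\,\nm{P_k^*1-e_k\otimes1}$, so the norms
of both terms tend to zero.
\end{proof}

\section{Trace calculation}
\label{tracesec}

An approximate eigenvector of an operator is also one for every continuous
function of that operator. This gives pointwise convergence of the covariant
symbols.

\begin{lemma}
\label{pointwise}
Let $A\in B(\Hc_\mu)$ with $0\leq A\leq I$, and let $\psi\in C([0,1])$. Then for
every $x\in\D$
$$\lim_{\nu\to\infty}H_N^0\bigl(\psi(\Tc(A))\bigr)(x)
=\psi\bigl(H_\mu^k(A)(x)\bigr).$$
\end{lemma}

\begin{proof}
By (\ref{equiv}), the statement for $A$ at $g\cdot0$ is the statement for
$g^{-1}Ag$ at $0$, so we may take $x=0$. Write $T=\Tc(A)$ and
$h=\langle Ae_k,e_k\rangle\in[0,1]$. We must show that
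$\langle\psi(T)1,1\rangle\to\psi(h)$. For $n\geq1$, the factorization
$T^n-h^n=(T^{n-1}+hT^{n-2}+\dots+h^{n-1})(T-h)$ and Proposition \ref{eigen} give
$$\nm{(T^n-h^n)1}\leq n\nm{(T-h)1}\longrightarrow0 .$$
This proves the claim for polynomials. Both $\langle\psi(T)1,1\rangle$ and
$\psi(h)$ are linear in $\psi$ and bounded by $\max|\psi|$, so the Weierstrass
approximation theorem gives it for all continuous $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The hypotheses imply $0\leq A\leq I$. Put $T=\Tc(A)$ and
$\Phi=\sum_{j=0}^kH_\mu^j(A)$. The function $\Phi$ is independent of $\nu$, and
$\int_\D\Phi\,d\iota=(k+1)/(\mu-1)<\infty$ by Lemma \ref{trace}. From
$|\psi(t)|\leq Ct$, the spectral theorem and Lemma \ref{dominate} we obtain
\begin{equation}
\label{majorant}
\bigl|H_N^0(\psi(T))\bigr|\leq H_N^0\bigl(|\psi(T)|\bigr)
\leq C\,H_N^0(T)\leq C\,\Phi .
\end{equation}
Lemma \ref{trace} now shows that $\psi(T)$ is trace-class, and then that
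$$\frac1\nu\Tr(\psi(T))=\frac{N-1}{\nu}\int_\D H_N^0(\psi(T))\,d\iota .$$
The factor $(N-1)/\nu$ tends to $1$. The integrand converges pointwise to
$\psi(H_\mu^k(A))$ by Lemma \ref{pointwise}, and it is dominated by $C\Phi$. The
dominated convergence theorem gives the first formula. The second is the case
$A=R_\mu^*(f)$, by Lemma \ref{EisH}.
\end{proof}

\begin{remark}
The bound on $\psi$ enters only through (\ref{majorant}). Suppose instead that
$\psi\in C([0,1])$ and $|\psi(t)|\leq Ct^p$ for some $0<p<1$. By Jensen's
inequality $H_N^0(T^p)\leq H_N^0(T)^p\leq\Phi^p$, so the same proof applies to
every positive $A$ of trace one for which $\Phi^p$ is integrable. For such $A$
this includes the entropy function $\psi(t)=-t\log t$.
\end{remark}

\end{document}
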